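\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Multiplicative automatic sequences]{An elementary note on multiplicative automatic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Klurman--Kurlberg and Konieczny that a multiplicative automatic sequence is zero at every large prime unless it agrees with a Dirichlet character on the integers coprime to some modulus. The only tools are the pigeonhole principle, Euler's theorem and the Chinese remainder theorem.
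\end{abstract}
\maketitle

\section{Introduction}

An automatic sequence is one whose $n$th term can be computed from the digits of $n$ by a finite automaton; the standard reference is~\cite{AS}. We shall work only with the following equivalent description. Throughout, $q\ge2$ is an integer, $\N=\{1,2,\dots\}$, and we put $f(0)=0$.

\begin{definition}
The \emph{$q$-kernel} of $f:\N\to\CC$ is the set of sequences
\[
K_q(f)=\bigl\{(f(q^jn+v))_{n\ge0} : j\ge1,\ 0\le v<q^j\bigr\}.
\]
When this set is finite, we say that $f$ is \emph{$q$-automatic}.
\end{definition}

Digits have little to do with factorization, so an automatic sequence should seldom be \emph{multiplicative}, that is, satisfy $f(mn)=f(m)f(n)$ for coprime $m$ and $n$. Bell, Bruin and Coons~\cite{BBC} put this expectation in the following form.

\begin{conjecture}[Bell--Bruin--Coons]
On the primes, every multiplicative $q$-automatic sequence agrees with an eventually periodic sequence.
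\end{conjecture}

For completely multiplicative sequences, partial results of Schlage-Puchta~\cite{SP}, Hu~\cite{Hu}, and Allouche and Goldmakher~\cite{AG} were followed by solutions due to Li~\cite{Li} and to Klurman and Kurlberg~\cite{KK1}. The general case was settled independently by Klurman and Kurlberg~\cite{KK2} and by Konieczny~\cite{Kon}. Their theorem is the starting point of the full classification by Konieczny, Lema\'nczyk and M\"ullner~\cite{KLM}, on which Bell and Smertnig~\cite{BS} in turn rely to treat Mahler series. The purpose of this note is to prove the theorem from first principles.

\begin{theorem}[Klurman--Kurlberg, Konieczny]\label{main}
Every multiplicative $q$-automatic sequence $f:\N\to\CC$ has one of the following properties.
\begin{enumerate}
\item[(i)] $f(p^e)=0$ for every sufficiently large prime $p$ and every $e\ge1$.
\item[(ii)] For some $Q\ge1$ and some Dirichlet character $\chi$ modulo $Q$, we have $f(n)=\chi(n)$ whenever $(n,Q)=1$.
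\end{enumerate}
\end{theorem}

Both \cite{KK2} and \cite{Kon} obtain the character from an analytic theorem of Elliott and Kish~\cite{EK} on completely multiplicative functions $g$ for which $g(an+b)/g(cn+d)$ is constant.\footnote{All comparisons and numbered references concern the arXiv versions of the papers cited; for \cite{KK2}, that of May 2019.} The main point here is that this input can be replaced by a few congruences (Lemma~\ref{local} and Proposition~\ref{global}). No result on the distribution of primes is needed. The zeros of $f$ are handled in~\cite{KK2} by a $q$-adic analysis of prime powers, and in~\cite{Kon} by the structure theory of sparse automatic sets. Proposition~\ref{zeros} avoids both. Prime and composite $q$ are treated together.

Several ideas are borrowed. In Proposition~\ref{zeros}, the passage from $x$ to $q^ja+x$ with $a$ bounded comes from \cite[Lemma~2.2]{KK2}, and runs of zeros are built as in \cite[Proposition~2.7]{KK2} and \cite[Proposition~3]{Li}. The shortcut is to take $q^j\equiv1\pmod N$, which sets these two facts directly against each other. Altering digits to reach a chosen residue class without altering $f$, and multiplying an integer to give it prescribed leading digits, are both devices used in~\cite{Kon}; the intervals $I_j$ below also appear in~\cite{Li}. The plan of finding a period on special intervals and then spreading it resembles Krebs's proof~\cite{Kre} of Cobham's theorem.

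\section{Proof of the main result}

Fix a multiplicative $q$-automatic sequence $f$ for which (i) fails; in particular $f(1)=1$. We must prove (ii).

Define the \emph{colour} of $n\in\N$ to be the tuple $(g(n))_{g\in K_q(f)}$. Each value of $f$ is the initial term of a member of $K_q(f)$. Hence $f$ has finite image, and there are finitely many colours. If $n$ and $n'$ have the same colour, then by definition
\begin{equation}\label{colour}
f(q^jn+v)=f(q^jn'+v)\qquad(j\ge1,\ 0\le v<q^j).
\end{equation}
We deal first with the zeros of $f$.

\begin{proposition}\label{zeros}
There is $B\in\N$ such that $f(n)\ne0$ whenever $(n,B)=1$.
\end{proposition}

\begin{proof}
For every $M\in\N$ there is an integer $m>1$ with $m\equiv1\pmod M$ and $f(m)\ne0$. Indeed, since (i) fails, we can find $\phi(M)$ powers of distinct primes, all in the same reduced class modulo $M$, at which $f$ is nonzero. By Euler's theorem their product will do.

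Choose $L$ so that every colour occurs in $[1,L]$. For $N$ coprime to $q$, put
\[
S_N=\{x\in\N: f(x)\ne0\}+N\Z.
\]
We claim that $S_N$ meets every block of $L$ consecutive integers. Given $x$ with $f(x)\ne0$, choose $j$ with $q^j>x$ and $q^j\equiv1\pmod N$, and take $m$ as above for $M=q^jx$. Then $mx=q^jn+x$ for some $n\ge1$. If $a\in[1,L]$ has the colour of $n$, then \eqref{colour} gives
\[
f(q^ja+x)=f(mx)=f(m)f(x)\ne0,
\]
so $x+a\in S_N$. Thus every element of $S_N$ is followed by another at distance at most $L$. As $S_N$ contains $1+N\Z$, the claim follows.

Now suppose that $f(p_i^{e_i})=0$ for $L$ distinct primes $p_1,\dots,p_L$ not dividing $q$ and some $e_i\ge1$. Put $N=\prod_i p_i^{e_i+1}$ and use the Chinese remainder theorem to find $b$ with
\[
b+i\equiv p_i^{e_i}\pmod{p_i^{e_i+1}}\qquad(1\le i\le L).
\]
Every positive $x\equiv b+i\pmod N$ is exactly divisible by $p_i^{e_i}$, so $f(x)=0$. Hence $S_N$ misses $b+1,\dots,b+L$, contrary to the claim. Therefore only finitely many primes have a power at which $f$ vanishes, and we let $B$ be their product.
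\end{proof}

\subsection{Preparatory lemmas}

The first lemma is a standard fact about arbitrary finite colourings of $\N$.

\begin{lemma}\label{classes}
There are $W,D\in\N$ such that, for every $M$ coprime to $D$, each residue class modulo $M$ contains a positive integer with the colour of $W$.
\end{lemma}

\begin{proof}
Choose an infinite progression $W,W+D,W+2D,\dots$ in $\N$ on which as few colours as possible occur. If $(M,D)=1$, each class modulo $M$ meets it in an infinite subprogression. By minimality, this subprogression carries all the colours of the original one, including that of $W$.
\end{proof}

Fix such $W$ and $D$, and write
\[
I_j=\bigl[\,q^jW,\ q^j(W+1)\bigr)\cap\N.
\]
We now find a period for $f$ on one residue class inside $I_j$, independent of $j$. The kernel supplies a relation $f(u)=f(u+t)$, and multiplicativity stretches it to a relation with step $mt$, which at first holds only at multiples of $m$. Lemma~\ref{classes} lets us remove that restriction by translating $I_j$.

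\begin{lemma}\label{local}
There are $k,r,P\in\N$, with $(r,q)=1$ and $q^k\mid P$, such that $f(x)=f(y)$ whenever $j\ge k$ and
\[
x,y\in I_j,\qquad x\equiv r\pmod{q^k},\qquad x\equiv y\pmod P.
\]
\end{lemma}

\begin{proof}
Choose $k$ with $\phi(q^k)>|K_q(f)|$. By the pigeonhole principle there are $0<r<r+t<q^k$ with $(r,q)=1$ for which the sequences $(f(q^kn+r))_{n\ge0}$ and $(f(q^kn+r+t))_{n\ge0}$ coincide. In other words,
\begin{equation}\label{step}
f(u)=f(u+t)\qquad\text{for all positive } u\equiv r\pmod{q^k}.
\end{equation}
Put $P=q^kDt(t+1)$. Let $x\le y$ be as in the statement, and set $m=1+(y-x)/t$, so that
\[
x+mt=y+t,\qquad m\equiv1\pmod{q^kD(t+1)}.
\]
Note that $y+t\in I_j$, because $y\equiv r\pmod{q^k}$, $r+t<q^k$ and $q^k\mid q^j(W+1)$.

Since $m$ is coprime to $qD$, Lemma~\ref{classes} with $M=m^2$ provides an $n$ with the colour of $W$ such that $T=q^j(n-W)$ satisfies
\[
x+T\equiv m\pmod{m^2}.
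\]
By \eqref{colour}, $f(w+T)=f(w)$ for every $w\in I_j$. Write $x+T=mu$, so that $y+t+T=m(u+t)$. Modulo $m$ we have $u\equiv1$ and $u+t\equiv t+1$, so both $u$ and $u+t$ are coprime to $m$. Hence
\[
f(x)=f(m)f(u),\qquad f(y+t)=f(m)f(u+t).
\]
Modulo $q^k$ we have $u\equiv mu\equiv x\equiv r$. Applying \eqref{step} to $u$ and then to $y$, we obtain $f(x)=f(y+t)=f(y)$.
\end{proof}

\subsection{Concluding the proof}

Two integers whose ratio is close to $1$ can be carried into the same $I_j$ by a common multiplier, and Proposition~\ref{zeros} allows us to cancel that multiplier. This makes the period global.

\begin{proposition}\label{global}
If $a,b\in\N$ are coprime to $q$ and $a\equiv b\pmod P$, then $f(a)=f(b)$.
\end{proposition}

\begin{proof}
Suppose first that $a>WP$ and $b=a+P$. Then $W/a<(W+1)/b$, so the length of the real interval
\begin{equation}\label{window}
\bigl[\,q^jW/a,\ q^j(W+1)/b\bigr)
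\end{equation}
tends to infinity with $j$. Consider the integers $z$ such that $za\equiv r\pmod{q^k}$ and $z\equiv1\pmod p$ for every prime $p$ dividing $abB$ but not $q$. They form a residue class, so one of them lies in \eqref{window} for some $j\ge k$. For this $z$ we have $za,zb\in I_j$, and Lemma~\ref{local} gives $f(za)=f(zb)$. Since $(r,q)=1$, the congruences on $z$ ensure that $(z,abB)=1$. Thus $f(z)f(a)=f(z)f(b)$ with $f(z)\ne0$, and so $f(a)=f(b)$.

By iteration, the proposition holds whenever $a,b>WP$. For arbitrary $a$ and $b$, take $z>WP$ coprime to $abqB$. Then $f(za)=f(zb)$, and we cancel $f(z)$ once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $Q=BP$, a multiple of $q$. By Propositions~\ref{zeros} and~\ref{global}, $f$ induces a function $\chi:(\Z/Q\Z)^\times\to\CC^\times$. Given $a,b\in\N$ coprime to $Q$, choose $c\in\N$ with $c\equiv b\pmod Q$ and $c\equiv1\pmod a$. Then
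\[
\chi(ab)=f(ac)=f(a)f(c)=\chi(a)\chi(b).
\]
So $\chi$ is a Dirichlet character modulo $Q$, and (ii) holds.
\end{proof}

\begin{remark}
Proposition~\ref{global} says more than (ii): the sequence $f$ is periodic on all integers coprime to $q$, and not only on those coprime to $Q$. This refinement is known from \cite{Kon,KLM}, where it is deduced from (ii) by further arguments. Note also that the proof above is unchanged if $\CC$ is replaced by any field.
\end{remark}

\begin{thebibliography}{KLM22}

\bibitem[AG18]{AG}
J.-P. Allouche and L. Goldmakher, \emph{Mock characters and the Kronecker symbol}, J. Number Theory \textbf{192} (2018), 356--372.

\bibitem[AS03]{AS}
J.-P. Allouche and J. Shallit, \emph{Automatic sequences: theory, applications, generalizations}, Cambridge University Press, 2003.

\bibitem[BBC12]{BBC}
J. P. Bell, N. Bruin and M. Coons, \emph{Transcendence of generating functions whose coefficients are multiplicative}, Trans. Amer. Math. Soc. \textbf{364} (2012), 933--959.

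\bibitem[BS26]{BS}
J. Bell and D. Smertnig, \emph{Mahler series with multiplicative coefficient sequences}, preprint (2026), arXiv:2603.23456.

\bibitem[EK17]{EK}
P. D. T. A. Elliott and J. Kish, \emph{Harmonic analysis on the positive rationals. Determination of the group generated by the ratios $(an+b)/(An+B)$}, Mathematika \textbf{63} (2017), 919--943.

\bibitem[Hu17]{Hu}
Y. Hu, \emph{Subword complexity and non-automaticity of certain completely multiplicative functions}, Adv. in Appl. Math. \textbf{84} (2017), 73--81.

\bibitem[KK19]{KK1}
O. Klurman and P. Kurlberg, \emph{A note on multiplicative automatic sequences}, C. R. Math. Acad. Sci. Paris \textbf{357} (2019), 752--755.

\bibitem[KK20]{KK2}
O. Klurman and P. Kurlberg, \emph{A note on multiplicative automatic sequences, II}, Bull. Lond. Math. Soc. \textbf{52} (2020); arXiv:1905.10897.

\bibitem[KLM22]{KLM}
J. Konieczny, M. Lema\'nczyk and C. M\"ullner, \emph{Multiplicative automatic sequences}, Math. Z. \textbf{300} (2022), 1297--1318.

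\bibitem[Kon20]{Kon}
J. Konieczny, \emph{On multiplicative automatic sequences}, Bull. Lond. Math. Soc. \textbf{52} (2020); arXiv:1905.11981.

\bibitem[Kre21]{Kre}
T. J. P. Krebs, \emph{A more reasonable proof of Cobham's theorem}, Internat. J. Found. Comput. Sci. \textbf{32} (2021), 203--207.

\bibitem[Li20]{Li}
S. Li, \emph{On completely multiplicative automatic sequences}, J. Number Theory \textbf{213} (2020); arXiv:1903.04385.

\bibitem[SP11]{SP}
J.-C. Schlage-Puchta, \emph{Completely multiplicative automatic functions}, Integers \textbf{11} (2011).

\end{thebibliography}

\end{document}
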